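\documentclass[10pt]{amsart}

\usepackage{amssymb, amsfonts, amsthm, enumitem, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\SLc}{{\mathrm{SL^c}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\thc}{\operatorname{th}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\SmS}{\mathcal{S}m_S}
\newcommand{\SHS}{\mathcal{SH}(S)}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\rightiso}{\xrightarrow{\simeq}}

\begin{document}

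\title{SL-orientations without Thom isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F42; Secondary 55R40}


\begin{abstract}
	We give a short proof of Ananyevskiy's theorem that a commutative motivic ring spectrum $A$ has exactly one normalized $\SLc$-orientation and exactly one normalized $\SL$-orientation whenever $A^{0,0}(-)$ is a Zariski sheaf. The proof consists of two commutator identities and one Mayer--Vietoris induction. It uses neither the Thom isomorphism theorem nor any explicit $\A^1$-homotopy.
\end{abstract}

\maketitle

\section{Introduction}

Chow--Witt groups, Milnor--Witt motivic cohomology and hermitian $\mathrm{K}$-theory do not have Thom classes for all vector bundles. They do have them for bundles whose determinant is trivialized, or is identified with the square of a line bundle. I.~Panin and Ch.~Walter \cite{PW10a,PW10b} axiomatized such systems of Thom classes under the names of $\SL$-orientation and $\SLc$-orientation. A.~Ananyevskiy found a condition on a single bidegree of the cohomology theory which produces both structures \cite[Theorem~5.3 and Corollary~5.4]{An20}. The purpose of this note is to give a simpler proof of his result, in its original generality.

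\begin{theorem}[Theorem~\ref{thm:main}]
	If $A\in\SHS$ is a commutative ring spectrum for which $A^{0,0}(-)$ is a Zariski sheaf on $\SmS$, then $A$ has exactly one normalized $\SLc$-orientation and exactly one normalized $\SL$-orientation.
\end{theorem}

\noindent The axioms prescribe the Thom class of a trivialized bundle. So there are two things to prove: that this class does not depend on the trivialization, and that the local classes of an arbitrary bundle patch in exactly one way. We keep this division from \cite{An20} and shorten both parts.

The main saving is in the patching. In \cite{An20} a first induction, based on the five lemma, proves the Thom isomorphism theorem in all bidegrees (Lemma~3.8 there). It implies that the twisted presheaf $A^{0,0}(-;E)$ is a sheaf once $E$ has a Thom class. This gives uniqueness (Lemmas~5.1 and~5.2), and uniqueness drives a second induction which gives existence (Theorem~5.3). We observe that if trivializing open sets are attached one at a time, then the bundle is \emph{trivial on the overlap}. The two classes to be patched then agree on the overlap by definition. Moreover, the ambiguity in the patched class $\tau$ has the form
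\[
\delta(a\cup\tau)=\delta(a)\cup\tau,
\]
where $\delta$ is the Mayer--Vietoris boundary and $a$ is an untwisted class. The element $\delta(a)\in A^{0,0}(X)$ is locally zero, hence zero. Thus one induction gives existence and uniqueness together, and no Thom isomorphism for a nontrivial bundle is needed.

For independence of the trivialization, \cite{An20} reduces by Gaussian elimination to transvections and to squares of units. It then quotes two lemmas of \cite{An16}, which construct homotopies on Thom spaces and on $\PP^1$ and use a stable splitting of $(X\times\PP^1)_+$. We keep the Gaussian elimination and replace both lemmas by one remark: commutators act trivially on a free module of rank one over a commutative ring. A transvection is a commutator of matrices, and multiplication by $v^2$ on $\Gm$ is the commutator of multiplication by $v$ with the inversion.

Several ingredients have a longer history. Building a Thom class by Mayer--Vietoris induction is classical \cite[\S 10]{MS74}, and the commutator formula for transvections is the one underlying the definition of $\mathrm{K}_1$. The trivial action of squares is a relation of F.~Morel \cite{Mor12}; see \cite[Lemma~A.1]{BEH22} for a proof via $\PP^1$ over any base. The inversion of $\Gm$ is what identifies the Thom spaces of a line bundle and its dual in \cite[Lemma~4.1]{An20}, an identification observed earlier by O.~R\"ondigs \cite{R10}, and our use of it is suggested by that lemma.

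We know of no proof of the full theorem other than the one in \cite{An20}. Over a field, the zeroth homotopy of the cobordism spectra attached to $\SL$ and $\SLc$ is compared with that of the sphere in \cite[\S 16]{BH21}, \cite{Y19} and \cite{NZ26}. Such comparisons are suited to spectra without higher homotopy sheaves, and the sheaf hypothesis implies no vanishing of this kind. For instance, the trivial square-zero extension $A=\mathrm{H}\Z\oplus\Sigma^{1,0}\mathrm{H}\Z$ over a field has $A^{0,0}(-)\cong A^{-1,0}(-)\cong\underline{\Z}$.

Section~\ref{section:prelim} contains the definitions and the formal properties of cohomology that we use. The proof occupies the other two sections: Section~\ref{section:trivial} treats trivial bundles and Section~\ref{section:patching} treats arbitrary ones.

Our conventions are listed below. Smooth schemes and their open subsets are taken to be quasi-compact and quasi-separated, as is implicit in the use of finite covers in \cite{An20}.

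\medskip
\begin{tabular}{l|l}
	$S$ & the base scheme, quasi-compact and separated \\
	$\SmS$ & smooth $S$-schemes\\
	$\SHS$ & the stable motivic homotopy category \cite{MV99,V98}\\
	$A$ & a commutative monoid in $\SHS$\\
	$f^A$ & pullback along $f$ in the cohomology theory $A^{*,*}(-)$\\
	$\triv_X$, $\T$ & the line bundle $X\times\A^1$ and the space $\A^1/\Gm$\\
	$G$ & either of the symbols $\SL$ and $\SLc$
\end{tabular}

\section{Bundles, cohomology and orientations} \label{section:prelim}

\begin{definition}[{cf. \cite[Section~2]{An20}}]
	An \textit{$\SL$-bundle} over $X\in\SmS$ is a vector bundle $E$ together with an isomorphism $\lambda\colon\det E\rightiso\triv_X$. An \textit{$\SLc$-bundle} is a vector bundle $E$ together with a line bundle $L$ and an isomorphism $\lambda\colon\det E\rightiso L^{\otimes 2}$. An \textit{isomorphism} of $G$-bundles consists of isomorphisms of the bundles $E$ and, for $G=\SLc$, of the bundles $L$, compatible with $\lambda$. To form the \textit{sum} $\mcE\oplus\mcE'$ one adds the vector bundles and tensors the remaining data.

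	We write $\triv^{G,n}_X$ for $\triv_X^{\oplus n}$ with its evident $G$-structure. A \textit{trivialization} of $\mcE$ is an isomorphism of $G$-bundles $\theta\colon\mcE\rightiso\triv^{G,n}_X$, and $\mcE$ is \textit{trivial} if it has a trivialization.
\end{definition}

Bundles have positive rank until Remark~\ref{rem:rankzero}. Every $G$-bundle is then Zariski locally trivial: in local bases of $E$ and $L$ the map $\lambda$ is a unit, and rescaling the first basis vector of $E$ makes this unit $1$. On the underlying vector bundle, two trivializations differ by a matrix whose determinant is the square of a unit. This unit is $1$ for $G=\SL$, and is the ratio of the two trivializations of $L$ for $G=\SLc$.

\begin{definition}
	For a vector bundle $E$ of rank $n$ over $X$ and an open $U\subseteq X$ put
	\[
	A^{p,q}(U;E)=A^{p+2n,q+n}(\Th(E|_U)),
	\]
	where $\Th$ is the Thom space. For a $G$-bundle we use the same notation, applied to the underlying vector bundle. Put $\sigma_n=\Sigma^n_\T 1\in A^{0,0}(X;\triv_X^{\oplus n})$.
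\end{definition}

We use only the following formal properties, which hold for every $A$; see for example \cite[Sections~2 and~3]{An16}.

\begin{enumerate}[label=(\Alph*)]
	\item \label{fact:product} \textit{Products.} There are associative and unital products
	\[
	\cup\colon A^{*,*}(X;E)\times A^{*,*}(X;E')\to A^{*,*}(X;E\oplus E'),
	\]
	compatible with pullbacks and with isomorphisms of bundles. Elements of $A^{0,0}(X)$ are central. One has $\sigma_n\cup\sigma_m=\sigma_{n+m}$, and $-\cup\sigma_n$ is the suspension isomorphism $A^{*,*}(X)\rightiso A^{*,*}(X;\triv_X^{\oplus n})$.

	\item \label{fact:loc} \textit{Localization.} The boundary map of the pair $(X\times\A^1,X\times\Gm)$ gives an isomorphism of $A^{0,0}(X)$-modules
	\[
	\partial\colon A^{1,1}(X\times\Gm)/A^{1,1}(X)\rightiso A^{2,1}(X_+\wedge\T)=A^{0,0}(X;\triv_X),
	\]
	which commutes with $X$-automorphisms of the pair. Indeed, the restriction $A^{*,*}(X)\cong A^{*,*}(X\times\A^1)\to A^{*,*}(X\times\Gm)$ is split by $1\in\Gm$, so the long exact sequence of the pair breaks into short ones.

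	\item \label{fact:MV} \textit{Mayer--Vietoris.} An open cover $X=V\cup W$ gives an exact sequence
	\begin{multline*}
	\qquad A^{-1,0}(V\cap W;E)\xrightarrow{\delta}A^{0,0}(X;E)\to\\
	\to A^{0,0}(V;E)\oplus A^{0,0}(W;E)\to A^{0,0}(V\cap W;E),
	\end{multline*}
	and likewise without the twist. For $a\in A^{-1,0}(V\cap W)$ and $\tau\in A^{0,0}(X;E)$,
	\[
	\delta(a\cup\tau|_{V\cap W})=\delta(a)\cup\tau.
	\]
	This holds because $-\cup\tau|_U$ is the external product with $\tau$ followed by pullback along the diagonal $\Th(E|_U)\to U_+\wedge\Th(E)$, and the diagonals form a map of Mayer--Vietoris squares.
\end{enumerate}

\begin{definition}[{\cite[Definition~3.3]{An20}}] \label{def:orientation}
	A \textit{normalized $G$-orientation} of $A$ is a family of classes $\thc(\mcE)\in A^{0,0}(X;\mcE)$, one for each $G$-bundle $\mcE$ over each $X\in\SmS$, such that
	\begin{enumerate}
		\item \label{ax:iso} $\phi^A\thc(\mcE')=\thc(\mcE)$ for every isomorphism of $G$-bundles $\phi\colon\mcE\rightiso\mcE'$,
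		\item \label{ax:pull} $f^A\thc(\mcE)=\thc(f^*\mcE)$ for every $f\colon Y\to X$ in $\SmS$,
		\item \label{ax:mult} $\thc(\mcE\oplus\mcE')=\thc(\mcE)\cup\thc(\mcE')$ for all $G$-bundles $\mcE,\mcE'$ over $X$,
		\item \label{ax:norm} $\thc(\triv^{G,1}_S)=\sigma_1$.
	\end{enumerate}
\end{definition}

\section{Thom classes of trivial bundles} \label{section:trivial}

In the rest of the paper $A^{0,0}(-)$ is assumed to be a Zariski sheaf.

\begin{lemma} \label{lem:matrix}
	Let $X\in\SmS$ and let $g\in\GL_n(\Gamma(X,\struct_X))$ satisfy $\det g=v^2$ for a unit $v$. Then $g^A\sigma_n=\sigma_n$.
\end{lemma}
\begin{proof}
	By~\ref{fact:product}, $A^{0,0}(X;\triv_X^{\oplus n})$ is a free module with basis $\sigma_n$ over the commutative ring $R=A^{0,0}(X)$. An invertible matrix $h$ acts on it $R$-linearly, hence by a scalar $\chi(h)\in R^*$. The map $\chi$ is a homomorphism, commutes with restriction to open subsets, and satisfies $\chi(h\oplus 1)=\chi(h)$ because $\sigma_{n+1}=\sigma_n\cup\sigma_1$. So we may assume $n\ge 3$. Then $\chi$ is trivial on transvections, since they are commutators:
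	\[
	e_{ij}(c)=[e_{ik}(c),e_{kj}(1)],\qquad i,j,k \text{ distinct}.
	\]
	Over a local ring each column of an invertible matrix contains a unit, so Gaussian elimination writes $g$ as a product of transvections and $\operatorname{diag}(\det g,1,\dots,1)$. Such a factorization over $\struct_{X,x}$ extends to a neighbourhood of $x$. Thus $\chi(g)=\chi(v^2)$ locally on $X$, and therefore in $R$ by the sheaf property. Here $v^2$ is viewed as a $1\times 1$ matrix.

	By~\ref{fact:loc}, the $R$-module $M=A^{1,1}(X\times\Gm)/A^{1,1}(X)$ is free of rank one, and for a unit $u$ the automorphism $m_u(x,z)=(x,u(x)z)$ of $X\times\Gm$ acts on it by $\chi(u)$. But every $X$-automorphism of $X\times\Gm$ acts $R$-linearly on $M$, hence by a scalar. This applies to the inversion $\iota(x,z)=(x,z^{-1})$, and
	\[
	m_{v^2}=m_v\circ\iota\circ m_v^{-1}\circ\iota^{-1}.
	\]
	Scalars commute, so $\chi(v^2)=1$.
\end{proof}

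\begin{definition}
	For a trivial $G$-bundle $\mcE$ of rank $n$ over $X$ put
	\[
	s(\mcE)=\theta^A\sigma_n\in A^{0,0}(X;\mcE),
	\]
	where $\theta$ is any trivialization. By Lemma~\ref{lem:matrix} the choice of $\theta$ does not matter.
\end{definition}

Trivializations can be composed with isomorphisms, pulled back and added. Hence \emph{the classes $s(\mcE)$ satisfy the four axioms of Definition~\ref{def:orientation} on trivial bundles}. Also, by~\ref{fact:product}, for trivial $\mcE$ and open $U\subseteq X$ we have isomorphisms
\begin{equation} \label{eq:susp}
	-\cup s(\mcE|_U)=\theta^A\circ\Sigma^n_\T\colon A^{*,*}(U)\rightiso A^{*,*}(U;\mcE)
\end{equation}
compatible with restriction.

\section{Patching the Thom classes} \label{section:patching}

\begin{definition}[{cf. \cite[Definition~3.6]{An20}}]
	Let $\mcE$ be a $G$-bundle over $X\in\SmS$. A class $\tau\in A^{0,0}(X;\mcE)$ is \textit{standard} if $f^A\tau=s(f^*\mcE)$ for every $f\colon Y\to X$ in $\SmS$ such that $f^*\mcE$ is trivial.
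\end{definition}

It is immediate that standard classes remain standard under pullback along morphisms of schemes and along isomorphisms of $G$-bundles.

\begin{lemma} \label{lem:local}
	Suppose that $X$ is covered by open sets $U_i$ such that $\mcE|_{U_i}$ is trivial and $\tau|_{U_i}=s(\mcE|_{U_i})$. Then $\tau$ is standard.
\end{lemma}
\begin{proof}
	Let $f\colon Y\to X$ be such that $f^*\mcE$ is trivial. The classes $f^A\tau$ and $s(f^*\mcE)$ agree on each $f^{-1}(U_i)$, and $A^{0,0}(-;f^*\mcE)$ is a sheaf on $Y$ by~\eqref{eq:susp}.
\end{proof}

\begin{lemma} \label{lem:patch}
	Every $G$-bundle $\mcE$ over $X\in\SmS$ has exactly one standard class.
\end{lemma}
\begin{proof}
	We use induction on the number $m$ of open sets in a trivializing cover of $X$. For $m=1$ the only standard class is $s(\mcE)$. For $m>1$ let $W$ be one of the open sets and let $V$ be the union of the others. By induction there are unique standard classes $\tau_V$ over $V$ and $\tau_W$ over $W$. The bundle is trivial over $V\cap W$, so both classes restrict to $s(\mcE|_{V\cap W})$. By~\ref{fact:MV} they are the restrictions of a class $\tau\in A^{0,0}(X;\mcE)$, which is standard by Lemma~\ref{lem:local}.

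	Any standard class $\tau'$ also restricts to $\tau_V$ and $\tau_W$, so $\tau'-\tau=\delta(b)$ for some $b\in A^{-1,0}(V\cap W;\mcE)$. By~\eqref{eq:susp} there is $a\in A^{-1,0}(V\cap W)$ with
	\[
	b=a\cup s(\mcE|_{V\cap W})=a\cup\tau|_{V\cap W}.
	\]
	Then $\tau'-\tau=\delta(a)\cup\tau$ by~\ref{fact:MV}. The element $\delta(a)\in A^{0,0}(X)$ vanishes on $V$ and on $W$ by exactness, so it is zero by the sheaf property. Hence $\tau'=\tau$.
\end{proof}

\begin{theorem} \label{thm:main}
	If $A\in\SHS$ is a commutative ring spectrum for which $A^{0,0}(-)$ is a Zariski sheaf on $\SmS$, then $A$ has exactly one normalized $G$-orientation, both for $G=\SLc$ and for $G=\SL$.
\end{theorem}
\begin{proof}
	Define $\thc(\mcE)$ to be the standard class of $\mcE$. By Lemma~\ref{lem:patch}, an axiom holds as soon as both of its sides are standard. For axioms~(\ref{ax:iso}), (\ref{ax:pull}) and~(\ref{ax:norm}) this is clear. For axiom~(\ref{ax:mult}), cover $X$ by open sets $U$ over which $\mcE$ and $\mcE'$ are both trivial. The class $\thc(\mcE)\cup\thc(\mcE')$ restricts to $s(\mcE|_U)\cup s(\mcE'|_U)=s((\mcE\oplus\mcE')|_U)$, so it is standard by Lemma~\ref{lem:local}.

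	Let $\thc'$ be any normalized $G$-orientation. Axioms~(\ref{ax:mult}) and~(\ref{ax:norm}) give $\thc'(\triv^{G,n}_S)=\sigma_n$, and then axioms~(\ref{ax:iso}) and~(\ref{ax:pull}) give $\thc'(\mcF)=s(\mcF)$ for every trivial $G$-bundle $\mcF$. By axiom~(\ref{ax:pull}) every $\thc'(\mcE)$ is therefore standard, so $\thc'=\thc$.
\end{proof}

\begin{remark} \label{rem:rankzero}
	A $G$-bundle of rank zero need not be locally trivial, but the theorem remains true if such bundles are admitted. For $\mcE$ of rank zero the axioms force
	\[
	\thc(\mcE)\cup\sigma_1=\thc(\mcE\oplus\triv^{G,1}_X).
	\]
	This determines $\thc(\mcE)\in A^{0,0}(X)$, and axioms~(\ref{ax:iso}) and~(\ref{ax:pull}) are inherited. For axiom~(\ref{ax:mult}), note that for $n\ge 1$
	\[
	\sigma_n\cup\thc(\mcE)=\thc(\mcE)\cup\sigma_n=\thc(\mcE\oplus\triv^{G,n}_X)=\thc(\triv^{G,n}_X\oplus\mcE).
	\]
	The last equality holds because the two sums are isomorphic through the identity of $\triv_X^{\oplus n}$. By Lemma~\ref{lem:local} the classes $\thc(\mcE)\cup\thc(\mcF)$ and $\thc(\mcF)\cup\thc(\mcE)$ are then standard for every $\mcF$ of positive rank. If $\mcE'$ also has rank zero, take $\mcF=\mcE'\oplus\triv^{G,1}_X$ and cancel $\sigma_1$.
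\end{remark}

\end{document}
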